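\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{sketch}{Outline of the argument}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\h}[1]{\mathcal{H}(#1)}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\be}{\boldsymbol{\eta}}
\DeclareMathOperator{\Gal}{Gal}

\title[Equations in the Hadamard ring]{A short proof of the Ferretti--Zannier theorem on equations in the Hadamard ring}
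\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a number field, and consider a monic equation whose coefficients are linear recurrences $b_j(n)$ over $k$. Ferretti and Zannier proved that if it has a root in $k$ for every $n$, then it is solved by a linear recurrence over a finite extension of $k$. Their proof, and a later one by Zannier, depend on the cyclotomic irreducibility theorem of Dvornicich and Zannier. We give a short proof, of the strongest form of their statement, from basic algebraic number theory and Chebotarev's theorem. Only roots of unity of prime order are needed, and for these the cyclotomic theorem can be replaced by Parseval's identity and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field. An \emph{exponential polynomial} over $k$ is a sequence
\begin{equation*}
a(n)=\sum_{i=1}^m A_i(n)\alpha_i^n, \qquad n\in\N=\{0,1,2,\dots\},
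\end{equation*}
with $A_i\in k[T]$ and $\alpha_i\in k^*$; the $\alpha_i$ are called its \emph{roots}. A sequence in $k$ has a rational generating series exactly when it agrees, for large $n$, with an exponential polynomial over a finite extension of $k$. Such sequences can therefore be added and multiplied term by term.

\begin{defin}
The \emph{Hadamard ring} $\h{k}$ is the ring, under termwise operations, of the sequences $a(n)\in k$ for which $\sum a(n)x^n$ is a rational function.
\end{defin}

One may ask whether an equation over $\h{k}$ which can be solved term by term has a solution that is again a recurrence. Pisot conjectured this for $Y^d=b(n)$, and Zannier proved it in \cite{Z00}. The general monic case, conjectured by van der Poorten, is the main theorem of Ferretti and Zannier \cite{FZ}.

\begin{thm}[Ferretti--Zannier]\label{main}
Let $d\geq1$ and $b_0,\dots,b_{d-1}\in\h{k}$. If
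\begin{equation}\label{problem}
Y^d+b_{d-1}(n)Y^{d-1}+\dots+b_0(n)=0
\end{equation}
has a root in $k$ for every $n\in\N$, then it has a solution in $\h{k'}$ for some finite extension $k'/k$.
\end{thm}

The purpose of this paper is to give a simpler proof. As in \cite{FZ}, we obtain the following stronger form. By a \emph{progression} we mean a set $u\N+v$, with integers $u\geq1$ and $v\geq0$.

\begin{thm}[Ferretti--Zannier]\label{strong}
Let $b_0,\dots,b_{d-1}$ be exponential polynomials over $k$. If every progression contains an $n$ for which \eqref{problem} has a root in $k$, then some exponential polynomial over a finite extension of $k$ satisfies \eqref{problem} for all $n\in\N$.
\end{thm}

To deduce Theorem \ref{main}, enlarge $k$ so that the $b_j$ agree with exponential polynomials over $k$ for $n\geq n_0$. Apply Theorem \ref{strong} to these, and replace the first $n_0$ terms of the solution by the given roots.

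For completeness we also recover the consequences drawn in \cite{FZ} for equations that are not monic.

\begin{thm}\label{nonmonic}
Let $d\geq 1$ and $b_0,\dots,b_d\in\h{k}$, and suppose that for every $n\in\N$ the equation
\begin{equation}\label{general}
b_d(n)Y^d+\dots+b_0(n)=0
\end{equation}
has a root $a_n\in k$. Then the following hold for a suitable finite extension $k'/k$.
\begin{enumerate}[i)]
\item There is $a\in\h{k'}$ such that $a(n)/b_d(n)$ solves \eqref{general} whenever $b_d(n)\neq0$.
\item If the $a_n$ lie in a finitely generated subring of $k$, then \eqref{general} has a solution in $\h{k'}$.
\end{enumerate}
\end{thm}

The case $d=1$ of ii) is the Hadamard quotient theorem of Pourchet and van der Poorten. We quote it in Section \ref{remaining} and use it nowhere else. In \cite{FZ}, part ii) is derived from a sharper quotient theorem \cite{CZ}, which relies on the Subspace Theorem. The authors suggest that the classical one may be enough, and we confirm this.

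The proof of Theorem \ref{strong} in \cite{FZ} has two parts. The first shows that certain polynomials remain irreducible when their variables are specialized at roots of unity. The second, which originates in \cite{Z00}, uses Kummer theory and Chebotarev's theorem to imitate these roots of unity by powers $\gamma_i^n$ modulo a prime. The simplest earlier proof known to us is Zannier's \cite[\S\S2--3]{Z10}, which shortens the second part by using roots of unity of prime order. In both papers the first part rests on a theorem of Dvornicich and Zannier \cite[Theorem 1]{DZ}. That theorem requires in turn an extension to number fields of Loxton's theorem on cyclotomic integers \cite{Lo}, and the description of the torsion points on subvarieties of tori \cite{Lau}.

Our main observation is that the first part becomes elementary if it, too, is confined to prime order. What is needed is Proposition \ref{cyclotomic}, which is much weaker than the theorem of \cite{DZ} and follows from two short lemmas. We also lift a whole factorization rather than a root. This removes the resolvents or Galois closures of covers used in \cite{FZ,Z10}, as well as their analysis of irreducibility under isogenies. Finally, the polynomial variable is handled by writing it as a sum of two multiplicative ones, where \cite{FZ} appeals to Hilbert's irreducibility theorem and \cite{Z10} to a translation and a ramification argument.

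Several ingredients are borrowed, although we prove them here. The reductions of Section \ref{reductions} are adapted from \cite{FZ}, and Step \ref{chebotarev} is Zannier's argument from \cite[\S3]{Z10}. The idea of writing bounded cyclotomic integers as short sums of roots of unity, and then treating these roots as new variables, comes from \cite{DZ}. The identity behind Lemma \ref{sparse} was used by Cassels \cite{Ca}. Lemma \ref{lift} is a simple instance of the way vanishing sums of roots of unity \cite{Ma} enter the study of torsion points; it is also close to Freiman's rectification principle \cite{BLR}.

We use the following notation.
\begin{description}
\item[$\OO_k$] the ring of integers of $k$
\item[$\ell$, $q$] rational primes
\item[$\mu_m$] the group of $m$-th roots of unity
\item[$\ve{X}$, $\bg$, $\bz$] tuples, such as $\ve{X}=(X_1,\dots,X_r)$
\item[$\ve{X}^n$] the tuple $(X_1^n,\dots,X_r^n)$, for $n\in\Z$
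\item[$\ve{X}^{\ve{a}}$] the monomial $X_1^{a_1}\cdots X_r^{a_r}$, for $\ve{a}\in\Z^r$
\end{description}
A monic polynomial in $Y$ is called \emph{reducible} over a ring if it is the product of two monic polynomials of positive degree with coefficients in that ring.

\section{Two reductions}\label{reductions}

The proof of Theorem \ref{strong} takes six steps. The two in this section reduce it to finding a single factorization.

\begin{step}\label{laurent}
Reduction to an equation over a ring of Laurent polynomials.
\end{step}

Let $\gamma_1,\dots,\gamma_r\in k^*$ be multiplicatively independent, with $r\geq 0$, and put
\begin{equation*}
\Gamma=\langle\gamma_1,\dots,\gamma_r\rangle,\qquad \LL=k[T,X_1^{\pm1},\dots,X_r^{\pm1}].
\end{equation*}
We consider the following condition on a polynomial $F\in\LL[Y]$:
\begin{equation}\label{hyp}
\text{every progression contains an $n$ such that $F(n,\bg^n,Y)$ has a root in $k$.}
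\end{equation}
For a progression $\fA=u\N+v$ define
\begin{equation*}
F_{\fA}(T,\ve{X},Y)=F(uT+v,\gamma_1^vX_1^u,\dots,\gamma_r^vX_r^u,Y).
\end{equation*}
Then $F_{\fA}(n,\bg^n,Y)=F(un+v,\bg^{un+v},Y)$, so \eqref{hyp} passes from $F$ to $F_{\fA}$. The maps $F\mapsto F_{\fA}$ are ring homomorphisms, and a composite of two of them has the same form.

\begin{prop}\label{root}
If $F\in\LL[Y]$ is monic of degree $d\geq1$ and satisfies \eqref{hyp}, then $F_{\fA}$ has a root in $\LL$ for some progression $\fA$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{root} implies Theorem \ref{strong}]
Suppose first that the roots of the $b_j$ generate a torsion-free group, and let $\gamma_1,\dots,\gamma_r$ be a basis of it. The left side of \eqref{problem} is then $F(n,\bg^n,Y)$ for a monic $F\in\LL[Y]$ satisfying \eqref{hyp}. Let $Q\in\LL$ be a root of $F_{u\N+v}$, and choose $\alpha_i$ with $\alpha_i^u=\gamma_i$. The exponential polynomial
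\begin{equation*}
a(n)=Q\bigl((n-v)/u,\ \alpha_1^{n-v},\dots,\alpha_r^{n-v}\bigr)
\end{equation*}
satisfies $F(n,\bg^n,a(n))=0$ for all $n$.

In general, let $e$ be the order of the torsion subgroup of the group generated by the roots. For $0\leq c<e$, the previous case applies to the coefficients $b_j(en+c)$ and yields a solution $a_c(n)$. Extracting $e$-th roots of the roots of $a_c$, we find an exponential polynomial $\widetilde a_c$ with $\widetilde a_c(en+c)=a_c(n)$. Then
\begin{equation*}
a(n)=\sum_{c=0}^{e-1}\Bigl(\frac1e\sum_{\xi\in\mu_e}\xi^{n-c}\Bigr)\widetilde a_c(n)
\end{equation*}
solves \eqref{problem}, since the bracket is the indicator function of $e\N+c$.
\end{proof}

\begin{step}\label{induction}
Reduction to the existence of one factorization.
\end{step}

\begin{prop}\label{factor}
If $F\in\LL[Y]$ is monic of degree $d\geq2$ and satisfies \eqref{hyp}, then $F(T,\ve{X}^D,Y)$ is reducible over $\LL$ for some integer $D\geq1$.
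\end{prop}

\begin{proof}[Proof that Proposition \ref{factor} implies Proposition \ref{root}]
We use induction on $d$, the case $d=1$ being clear. For $d\geq2$ we may replace $F$ by $F_{D\N}=F(DT,\ve{X}^D,Y)$, and so assume that $F=GH$ with $G$ and $H$ monic of smaller positive degree. If $G$ satisfies \eqref{hyp}, apply the inductive hypothesis to $G$. Otherwise there is a progression $\fA$ on which $G(n,\bg^n,Y)$ never has a root in $k$. Then $H_{\fA}$ satisfies \eqref{hyp}, and we apply the inductive hypothesis to $H_{\fA}$.
\end{proof}

\begin{sketch}
It remains to prove Proposition \ref{factor}. Condition \eqref{hyp} will force the specializations of $F$ at $\ell$-th roots of unity to be reducible over $k(\mu_\ell)$, for all large primes $\ell$. The coefficients of the factors are bounded independently of $\ell$, so each involves only boundedly many roots of unity. For large $\ell$, an identity among so few roots of unity can only hold by cancellation of like terms. At a well-chosen point it therefore survives when the roots of unity are replaced by monomials.
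\end{sketch}

\section{Specialization at roots of unity of prime order}

This section proves the following statement.

\begin{prop}\label{cyclotomic}
Let $f\in k[X_1^{\pm1},\dots,X_s^{\pm1}][Y]$ be monic. Suppose that $f(\bz,Y)$ is reducible over $k(\mu_\ell)$ for all large primes $\ell$ and all $\bz\in\mu_\ell^s$. Then $f(\ve{X}^D,Y)$ is reducible over $k[X_1^{\pm1},\dots,X_s^{\pm1}]$ for some integer $D\geq1$.
\end{prop}

If $\ell$ is unramified in $k$, the fields $k$ and $\Q(\mu_\ell)$ have coprime discriminants. Hence $[k(\mu_\ell):k]=\ell-1$, and the ring of integers of $k(\mu_\ell)$ is $\OO_k[\mu_\ell]$ (see \cite[Chapters III and IV]{Lang}). Up to a scalar, the only $k$-linear relation among the elements of $\mu_\ell$ is then $\sum_{\xi\in\mu_\ell}\xi=0$. In particular, every proper subset of $\mu_\ell$ is linearly independent over $k$.

\begin{step}
Bounded integers of $k(\mu_\ell)$ have boundedly many terms.
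\end{step}

\begin{lemma}\label{sparse}
Let $\ell$ be unramified in $k$, and let $y\in k(\mu_\ell)$ be an algebraic integer whose conjugates over $\Q$ all have absolute value at most $B$. Then $y$ is an $\OO_k$-linear combination of at most $2B^2$ elements of $\mu_\ell$.
\end{lemma}

\begin{proof}
Write $y=\sum_{i=0}^{\ell-1}c_i\omega^i$, where $c_i\in\OO_k$ and $\omega$ generates $\mu_\ell$. For any embedding $\sigma\colon k\to\CC$ and any $\xi\in\mu_\ell\setminus\{1\}$, the number $\sum_i\sigma(c_i)\xi^i$ is a conjugate of $y$. Parseval's identity gives
\begin{align*}
\sum_{i,j}|\sigma(c_i-c_j)|^2&=2\ell\sum_i|\sigma(c_i)|^2-2\Bigl|\sum_i\sigma(c_i)\Bigr|^2\\
&=2\sum_{\xi\in\mu_\ell\setminus\{1\}}\Bigl|\sum_i\sigma(c_i)\xi^i\Bigr|^2\leq2\ell B^2.
\end{align*}
Now average over $\sigma$. For a nonzero $c\in\OO_k$ the mean of the $|\sigma(c)|^2$ is at least $1$, because their product is a positive integer. So at most $2\ell B^2$ pairs $(i,j)$ have $c_i\neq c_j$. For some $j$, therefore, at most $2B^2$ indices $i$ have $c_i\neq c_j$, and $y=\sum_i(c_i-c_j)\omega^i$ is the required expression.
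\end{proof}

\begin{step}
Short identities among roots of unity lift to identities among monomials.
\end{step}

Let $\ve{X}=(X_1,\dots,X_s)$ and $\ve{Z}=(Z_1,\dots,Z_N)$. We identify $\Z^s$ with the subgroup $\Z^s\times\{0\}$ of $\Z^{s+N}$.

\begin{lemma}\label{lift}
Let $S\subset\Z^{s+N}$ be finite. For every large prime $\ell$ there is a point $\bz\in\mu_\ell^s$ with the following property. For each $\be\in\mu_\ell^N$ there are an integer $D\geq1$ and a tuple $\ve{M}=(M_1,\dots,M_N)$ of Laurent monomials in $\ve{X}$ such that
\begin{equation*}
P(\bz,\be)=0\quad\Longrightarrow\quad P(\ve{X}^D,\ve{M})=0
\end{equation*}
for all Laurent polynomials $P(\ve{X},\ve{Z})$ over $k$ whose exponent vectors lie in $S$.
\end{lemma}

\begin{proof}
Only finitely many subgroups of $\Z^{s+N}$ are generated by differences of elements of $S$. From each of these that meets $\Z^s$ nontrivially, pick a nonzero vector of the intersection, and let $W\subset\Z^s$ be the finite set so obtained. Let $\ell>\max(|S|,|W|)$ be a prime which is unramified in $k$ and divides no vector of $W$. For $\ve{w}\in W$, the equation $\bz^{\ve{w}}=1$ has $\ell^{s-1}$ solutions in $\mu_\ell^s$. As $|W|<\ell$, we can choose $\bz$ satisfying none of these equations.

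Given $\be$, define the character $\chi\colon\Z^{s+N}\to\mu_\ell$ by $\chi(\ve{a})=(\bz,\be)^{\ve{a}}$, and put
\begin{equation*}
\Lambda=\bigl\langle\,\ve{a}-\ve{b}\ :\ \ve{a},\ve{b}\in S,\ \chi(\ve{a})=\chi(\ve{b})\,\bigr\rangle.
\end{equation*}
Since $\chi$ is trivial on $\Lambda$, no vector of $W$ lies in $\Lambda$. By the construction of $W$, this forces $\Lambda\cap\Z^s=0$. Hence there is a linear projection of $\Q^{s+N}$ onto $\Q^s$ which kills $\Lambda$. Clearing denominators, we get a homomorphism $\pi\colon\Z^{s+N}\to\Z^s$ which kills $\Lambda$ and acts on $\Z^s$ as multiplication by an integer $D\geq1$. Put $M_j=\ve{X}^{\pi(\ve{e}_{s+j})}$, where the $\ve{e}_i$ are the standard basis vectors.

For $P=\sum_{\ve{a}\in S}p_{\ve{a}}\cdot(\ve{X},\ve{Z})^{\ve{a}}$ with $p_{\ve{a}}\in k$, we have
\begin{equation*}
P(\bz,\be)=\sum_{\ve{a}\in S}p_{\ve{a}}\,\chi(\ve{a}),\qquad
P(\ve{X}^D,\ve{M})=\sum_{\ve{a}\in S}p_{\ve{a}}\,\ve{X}^{\pi(\ve{a})}.
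\end{equation*}
The set $\chi(S)$ is a proper subset of $\mu_\ell$, so it is linearly independent over $k$. If the first sum vanishes, the $p_{\ve{a}}$ therefore add up to zero on each fibre of $\chi|_S$. Since $\pi$ is constant on these fibres, the second sum vanishes too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cyclotomic}]
Let $d=\deg_Yf$. Replacing $f$ by $m^df(\ve{X},Y/m)$ for a suitable integer $m\geq1$, we may assume that its coefficients lie in $\OO_k$. For $\bz\in\mu_\ell^s$, the coefficients of the monic polynomial $f(\bz,Y)$ are then algebraic integers whose conjugates are bounded in terms of $f$ alone. The same follows for its roots, and hence for the coefficients of its monic factors. Let the positive integer $B$ bound the absolute values of all conjugates of the latter, and put $N=2dB^2$. Let $S\subset\Z^{s+N}$ consist of the exponent vectors of the monomials in $\ve{X}$ that occur in $f$, and of all monomials in $\ve{Z}$ with nonnegative exponents and degree at most $2$. Neither $N$ nor $S$ depends on $\ell$ or $\bz$.

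Take $\ell$ large and $\bz$ as in Lemma \ref{lift}, and split $f(\bz,Y)$ over $k(\mu_\ell)$ into two monic factors of positive degree. Together they have $d$ non-leading coefficients. By Lemma \ref{sparse}, all of these are $k$-linear combinations of the coordinates of a single $\be\in\mu_\ell^N$. Thus
\begin{equation*}
f(\bz,Y)=g(\be,Y)\,h(\be,Y),
\end{equation*}
where $g,h\in k[\ve{Z}][Y]$ are monic of positive degree in $Y$ and have total degree at most $1$ in $\ve{Z}$. The coefficient of each power of $Y$ in $f(\ve{X},Y)-g(\ve{Z},Y)h(\ve{Z},Y)$ has its exponent vectors in $S$ and vanishes at $(\bz,\be)$. Lemma \ref{lift} now gives
\begin{equation*}
f(\ve{X}^D,Y)=g(\ve{M},Y)\,h(\ve{M},Y).\qedhere
\end{equation*}
\end{proof}

\section{Proof of the main theorem}

In this section $F\in\LL[Y]$ is monic of degree $d\geq2$ and satisfies \eqref{hyp}.

\begin{step}\label{chebotarev}
The specializations of $F$ at roots of unity of large prime order are reducible.
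\end{step}

We use Chebotarev's theorem in the form below. It follows from the usual density statement \cite[Chapter VIII, \S4]{Lang}, since the primes whose norm is not a prime number have density zero.

\begin{thm*}[Chebotarev]
Let $K'/K$ be a Galois extension of number fields and let $\rho\in\Gal(K'/K)$. There are infinitely many primes $\fQ$ of $K'$ such that the prime of $K$ below $\fQ$ has prime norm $q$, and $\rho(x)\equiv x^q\pmod{\fQ}$ for all $\fQ$-integral $x\in K'$.
\end{thm*}

\begin{lemma}\label{kummer}
Let $\ell$ be a large prime and $\ve{a}\in\Z^r$. If $\bg^{\ve{a}}$ is an $\ell$-th power in $k(\mu_\ell)$, then $\ve{a}\in\ell\Z^r$.
\end{lemma}

\begin{proof}
Let $\Delta\supset\Gamma$ be the group of elements of $k^*$ that are units at every prime where all the $\gamma_i$ are units. It is finitely generated by the unit theorem, so $\Delta/\Gamma$ has no element of order $\ell$ once $\ell$ is large. The degree $[k(\mu_\ell):k]$ is prime to $\ell$, so taking norms shows that $\bg^{\ve{a}}=x^\ell$ for some $x\in k^*$. Then $x\in\Delta$, hence $x\in\Gamma$, and the independence of the $\gamma_i$ gives $\ve{a}\in\ell\Z^r$.
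\end{proof}

\begin{lemma}\label{transfer}
For every large prime $\ell$, every $t\in k(\mu_\ell)$ and every $\bz\in\mu_\ell^r$, the polynomial $F(t,\bz,Y)$ is reducible over $k(\mu_\ell)$.
\end{lemma}

\begin{proof}
Take $\ell>d$ large enough for Lemma \ref{kummer}, and put $K=k(\mu_\ell)$. Choose $\theta_i$ with $\theta_i^\ell=\gamma_i$, and let $E=K(\theta_1,\dots,\theta_r)$. By Lemma \ref{kummer} and Kummer theory, $E/K$ is Galois of degree $\ell^r$, and some $\tau\in\Gal(E/K)$ satisfies $\tau(\theta_i)=\zeta_i\theta_i$ for all $i$.

Suppose that $p(Y)=F(t,\bz,Y)$ is irreducible over $K$, with splitting field $E'$. The stabilizers of its $d$ roots have index $d\geq2$ in $\Gal(E'/K)$ and share the identity, so they do not cover this group. Thus some $\sigma\in\Gal(E'/K)$ fixes no root of $p$. The degree $[E':K]$ divides $d!$, so it is prime to $[E:K]$. Hence $\sigma$ and $\tau$ have a common extension $\rho\in\Gal(EE'/K)$.

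Take $\fQ$ and $q$ as given by Chebotarev's theorem for $\rho$. Discarding finitely many primes, we may assume that $t$ and the coefficients of $F$ are integral at $\fQ$, and that $\ell$, the $\gamma_i$ and the discriminant of $p$ are units at $\fQ$. Every root $y$ of $p$ satisfies $y^q\equiv\sigma(y)\not\equiv y\pmod{\fQ}$, so the reduction of $p$ has no root in $\F_q$, the residue field of $K$. Moreover $\mu_\ell$ injects into $\F_q^*$, so $\ell$ divides $q-1$, and
\begin{equation*}
\gamma_i^{(q-1)/\ell}=\theta_i^{\,q-1}\equiv\tau(\theta_i)/\theta_i=\zeta_i\pmod{\fQ}.
\end{equation*}
Since $q$ and $q-1$ are coprime, the $n\in\N$ with
\begin{equation*}
n\equiv t\pmod{\fQ},\qquad n\equiv(q-1)/\ell\pmod{q-1}
\end{equation*}
form a progression. For these $n$ we have $F(n,\bg^n,Y)\equiv p(Y)\pmod{\fQ}$. A root in $k$ of the monic polynomial on the left would be integral at $\fQ$, and would reduce to a root of $p$ in $\F_q$. So there is no such root, which contradicts \eqref{hyp}.
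\end{proof}

\begin{step}
Recovering the variable $T$.
\end{step}

A direct application of Proposition \ref{cyclotomic} would factor $F(T^D,\ve{X}^D,Y)$, whereas we need to leave $T$ unchanged. For this reason we specialize $T$ at a sum of two roots of unity.

\begin{proof}[Proof of Proposition \ref{factor}]
By Lemma \ref{transfer}, the polynomial $F(U+V,\ve{X},Y)$ satisfies the hypothesis of Proposition \ref{cyclotomic} in the $r+2$ variables $U,V,\ve{X}$. So for some $D\geq 1$
\begin{equation}\label{UV}
F(U^D+V^D,\ve{X}^D,Y)=GH,
\end{equation}
with $G$ and $H$ monic of positive degree in $Y$ over $k[U^{\pm1},V^{\pm1},\ve{X}^{\pm1}]$.

Let $c$ be the coefficient of a power of $Y$ in $G$ or $H$. It is a polynomial in the roots of the left side of \eqref{UV}, so it is algebraic over $k(U^D+V^D,\ve{X})$. The derivation $U^{1-D}\partial_U-V^{1-D}\partial_V$ kills this field. As the characteristic is zero, it also kills $c$. Writing $c=\sum_ic_iU^i$ with $c_i\in k[V^{\pm1},\ve{X}^{\pm1}]$, we obtain
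\begin{equation*}
i\,c_i=V^{1-D}\,\partial_V c_{i-D}\qquad\text{for all } i\in\Z.
\end{equation*}
Thus $c_i\neq0$ and $i\neq0$ imply $c_{i-D}\neq0$. Only finitely many $c_i$ are nonzero, so if $c_i\neq0$ the sequence $i,i-D,i-2D,\dots$ must reach $0$. This shows that $c\in k[U^D,V^{\pm1},\ve{X}^{\pm1}]$. We may therefore substitute $U^D=T-1$ and $V=1$ in \eqref{UV}, and $F(T,\ve{X}^D,Y)$ is reducible over $\LL$.
\end{proof}

By Section \ref{reductions}, this completes the proof of Theorem \ref{strong}, and so of Theorem \ref{main}.

\section{Proof of the assertions on non-monic equations}\label{remaining}

We need the following result (\cite{Po,vdP}; see \cite{Ru} for a full exposition).

\begin{thm*}[Hadamard quotient theorem]
Let $b,c\in\h{k}$ and let $R\subset k$ be a finitely generated ring. If $b(n)\in c(n)R$ for all $n\in\N$, then $b=ac$ for some $a\in\h{k}$.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{nonmonic}]
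The number $b_d(n)a_n$ is a root of the monic polynomial
\begin{equation*}
Y^d+\sum_{j=0}^{d-1}b_j(n)b_d(n)^{d-1-j}Y^j.
\end{equation*}
Applying Theorem \ref{main} to this polynomial gives i).

For ii), we claim that the conclusion of Proposition \ref{root} holds for any $F=\sum f_jY^j\in\LL[Y]$, monic or not, which satisfies \eqref{hyp} with the roots taken in a fixed finitely generated ring $R\subset k$. Granting the claim, Step \ref{laurent} yields an exponential polynomial solving \eqref{general} for large $n$, and we replace its initial terms by the $a_n$. We prove the claim by induction on $\deg_YF$.

Suppose that $\deg_YF\leq1$, and put $b(n)=-f_0(n,\bg^n)$ and $c(n)=f_1(n,\bg^n)$. Enlarge $R$ to a ring $\OO_k[1/m]$ containing the $\gamma_i^{\pm1}$ and the coefficients of $f_0$ and $f_1$. If $I$ is a nonzero ideal of $R$, then $R/I$ is finite, so $b$ and $c$ are purely periodic modulo $I$. The hypothesis therefore gives $b(n)\in c(n)R+I$ for \emph{every} $n$. As $I$ is arbitrary, $b(n)\in c(n)R$, and the quotient theorem gives $b=ac$ with $a\in\h{k}$.

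For large $n$, write $a$ as an exponential polynomial over $\overline{k}$. The sequences $n^j\alpha^n$, with $j\in\N$ and $\alpha\in\overline{k}^*$, are linearly independent even when restricted to large $n$. Hence the identity $b=ac$ persists when we delete the terms of $a$ whose roots lie outside $\Gamma$, and it becomes an identity $-f_0=Qf_1$ with $Q\in\overline{k}[T,\ve{X}^{\pm1}]$. Applying a $k$-linear projection $\overline{k}\to k$ to the coefficients, we may take $Q\in\LL$. This is a root of $F$.

Suppose now that $\deg_YF=e\geq2$. The monic polynomial $f_e^{\,e-1}F(T,\ve{X},Y/f_e)$ satisfies \eqref{hyp}. By Proposition \ref{factor}, some $F(T,\ve{X}^D,Y)$ factors nontrivially over the fraction field of $\LL$. Since $\LL$ is a unique factorization domain, Gauss's lemma makes it a product of two elements of $\LL[Y]$ of smaller degree. The inductive argument of Step \ref{induction}, with roots in $R$ in place of roots in $k$, now proves the claim.
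\end{proof}

\end{document}
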